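\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title{Counting Triangulations of the $n$-Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For large $n$, the number $t_n$ of triangulations of the $n$-cube satisfies
$n!/(5n^{5/2})\le\log_2t_n\le C\,n!(\log n)^2/n$.
So $\log t_n$ is within a polynomial factor of the normalized volume, yet
of smaller order. Our construction also gives an initial form of the
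$2\times\cdots\times2$ hyperdeterminant with $n!/(5n^{5/2})$ binomial
factors. Under the randomized Exponential Time Hypothesis, testing whether
this hyperdeterminant vanishes on a tensor with $N$ entries takes time
$N^{\Theta(\log\log N)}$.
\end{abstract}
\maketitle

\section{Introduction}

We address three questions about the cube of large dimension $n$:
\begin{itemize}
\item how many triangulations it has,
\item how far the initial forms of its hyperdeterminant can factor,
\item how long it takes to decide whether that hyperdeterminant vanishes.
\end{itemize}

\smallskip

A \emph{triangulation} of the $n$-cube is a geometric simplicial complex
with vertices in $\{0,1\}^n$ and union $[0,1]^n$. Let $t_n$ be the number
of triangulations. The square has one for each diagonal, and the known
values are
$$ t_1=1,\qquad t_2=2,\qquad t_3=74,\qquad t_4=92487256 .$$
The last is due to Pournin \cite{Pou}. About $95\%$ of the triangulations
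of the $4$-cube are regular, and Huggins, Sturmfels, Yu and Yuster
\cite{HSYY} sorted those according to the extreme monomials of the
hyperdeterminant.

Every lattice $n$-simplex has volume at least $1/n!$, so a triangulation has
at most $n!$ maximal simplices. Listing their vertices gives
$\log_2t_n\le n(n+1)\,n!$. Our main result is that $n!$ is the right scale,
but that the number of bits needed per unit of normalized volume tends to
zero.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all large $n$,
$$ \frac{n!}{5\,n^{5/2}}\ \le\ \log_2 t_n\ \le\ C\,\frac{(\log n)^2}{n}\;n! .$$
\end{theorem}

In short, $\log t_n=n!/n^{\Theta(1)}$. We do not determine the exact power
of $n$; see Problem \ref{gap}. By contrast, the logarithm of the number of
regular triangulations is $O(n^22^n)$, so the proportion found in dimension
four is very far from typical. The upper bound also contrasts with the
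planar case, where triangulations of a square grid need a constant number
of bits per triangle \cite{Anc,KZ}.

Earlier asymptotic counts concern other families. Kalai's construction of
many spheres \cite{Kal} yields many triangulations of cyclic polytopes of
fixed dimension \cite[Theorem 6.1.2]{DRS}. Closest to our setting is the
work of Santos \cite{San}, who showed that most triangulations of
$\Delta_l\times\Delta_m$ are non-regular for fixed $l\ge2$ and large $m$.
These products lie in the $(l+m)$-cube, but their normalized volume is less
than $2^{l+m}$, so they cannot account for factorial growth. General upper
bounds rest on Dey's theorem \cite{Dey} that a triangulation is determined
by its faces up to the middle dimension.

The \emph{hyperdeterminant} $D_n$ is the irreducible polynomial in the $2^n$
coefficients of a multilinear polynomial $F=\sum_{v\in\{0,1\}^n}c_vx^v$
that vanishes exactly when $F$, homogenized in each variable, has a singular
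zero in $(\PP^1)^n$ \cite[Chapter 14]{GKZ}. Its degree is at most $(n+1)!$.
For a weight vector $w$, the \emph{initial form} ${\rm in}_w(D_n)$ collects
the terms of least weight. Initial forms of $D_4$ were factored in
\cite[\S5]{HSYY}. In general the number of factors can come within a
polynomial factor of the degree.

\begin{theorem}\label{factors}
For all large $n$, some initial form of $D_n$ is divisible by at least
$n!/(5n^{5/2})$ pairwise non-proportional irreducible binomials.
\end{theorem}

Although $D_4$ has millions of terms, Schl\"afli's nested formula evaluates
it quickly \cite[\S3]{HSYY}. One may hope for such a shortcut in every
dimension, running in time polynomial in the number $2^n$ of coefficients.
This would contradict the \emph{randomized Exponential Time Hypothesis},
which asserts that no bounded-error algorithm solves 3-SAT on $\nu$
variables in time $2^{o(\nu)}$.

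\begin{theorem}\label{eth}
Given integers $c_v$ with $O(n\log n)$ bits, one can decide in time
$2^{O(n\log n)}$ whether $D_n(c)=0$. Under the randomized Exponential Time
Hypothesis, no bounded-error algorithm does so in time $2^{o(n\log n)}$.
\end{theorem}

Hillar and Lim \cite{HL} raised the question of the complexity of
hyperdeterminants for tensors with three large factors. Theorem \ref{eth}
treats the opposite regime of many factors of size two.

Section 2 introduces full circuits, with examples in dimensions three and
four. In Section 3 we pack many of them into one subdivision, which proves
the lower bound in Theorem \ref{main}. The upper bound occupies Sections 4
and 5. There we show that the faces with at most $n/3$ vertices cost almost
nothing to record, and that the rest of a triangulation can then be
recovered from two sparse samples of its simplices. Theorems \ref{factors}
and \ref{eth} are proved in Section 6.

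\section{Full circuits in the $3$-cube and the $4$-cube}

We identify simplices and cells with their vertex sets. A \emph{simplex}
is always $n$-dimensional, its \emph{faces} are its nonempty subsets, and a
triangulation is regarded as the set of its simplices. A weight vector
$w:\{0,1\}^n\to\RR$ induces a \emph{regular subdivision} of the cube. Its
\emph{cells} are the affinely spanning sets of the form
$\{v:h(v)=w(v)\}$, where $h$ is an affine function with $h\le w$ on
$\{0,1\}^n$. See \cite{DRS} for background. Logarithms are natural unless a
base is shown.

A \emph{full circuit} is a set $Z$ of $n+2$ vertices, any $n+1$ of which
are affinely independent. Its affine dependence has no zero coefficient, so
the signs split $Z$ into two parts $Z^+$ and $Z^-$. It has exactly two
triangulations, $\{Z\setminus z:z\in Z^+\}$ and
$\{Z\setminus z:z\in Z^-\}$. Exchanging them is a \emph{flip}. The following
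device is standard; see for instance \cite{NSW}.

\begin{lemma}\label{flips}
If $m$ cells of a regular subdivision of the $n$-cube are full circuits,
then $t_n\ge2^m$.
\end{lemma}

\begin{proof}
A small generic perturbation of the weights refines the subdivision to a
triangulation. All proper faces of the convex hull of a full circuit are
simplices, so its two triangulations agree on the boundary. Hence the $m$
cells can be flipped independently.
\end{proof}

\begin{example}[\bf The bipyramid in the $3$-cube]
The relation $2\cdot000+111=100+010+001$ defines a full circuit. Its flip
exchanges two tetrahedra for three, and connects triangulations of Types 1
and 2 in \cite[\S2]{HSYY}. \qed
\end{example}

\begin{example}[\bf An edge parallel to a facet of the $4$-cube]\label{four}
The tetrahedron $\{1001,0101,1011,1101\}$ lies in the facet $x_4=1$. The
segment from $0000$ to $1110$ is parallel to that facet, but not to any
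triangle of the tetrahedron. So the six points form a full circuit, with
relation
$$ 1110+2\cdot1001+0101\ =\ 0000+2\cdot1101+1011 .$$
In the next section a single segment is combined in this way with many
simplices at once. \qed
\end{example}

\section{A subdivision with many full circuits}

The lower bound in Theorem \ref{main} follows from Lemma \ref{flips} and
the next result.

\begin{proposition}\label{many}
For all large $n$, the $n$-cube has a regular subdivision in which at least
$n!/(5n^{5/2})$ cells are full circuits.
\end{proposition}

We lower two vertices and vary the difference of their weights. Padrol,
Philippe and Santos \cite{PPS} use such a sweep to perform flips one at a
time. Here the other weights are chosen so that many flips occur at the
same moment.

For an interval $I=\{i,i+1,\dots,j\}$ in $[n]$ write
$x(I)=x_i+\cdots+x_j$. The hyperplanes $x(I)\in\ZZ$ cut the cube into $n!$
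lattice simplices of equal volume \cite{Sta,LP}. They cut each face of the
cube by the same rule, applied to its free coordinates. We call the pieces
of a face its \emph{alcoves}.

Let $B$ be the set of multiples of $4$ in $[n]$, and let $u\in\{0,1\}^n$ be
the indicator vector of $[n]\setminus B$. Let $\I$ be the set of intervals
with $u(I)>0$. It consists of all intervals except the singletons in $B$.
For $b\in B$ let $G_b$ be the facet $x_b=1$. If $\alpha$ is an alcove of
$G_b$ and $I\in\I$, then $\lfloor x(I)\rfloor$ has a constant value
$k_I(\alpha)$ on the relative interior of $\alpha$, and
\begin{equation}\label{alcove}
\conv\alpha=\{x\in G_b:\ k_I(\alpha)\le x(I)\le k_I(\alpha)+1
\text{ for all }I\in\I\}.
\end{equation}
The \emph{rank} of $\alpha$ is $\sum_{I\in\I}k_I(\alpha)$. We call $\alpha$
\emph{clean} if none of its facets lies in a hyperplane $x_{b'}=0$ or
$x_{b'}=1$ with $b'\in B\setminus b$.

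\begin{lemma}\label{cells}
For every integer $s$ there is a regular subdivision that has
$\alpha\cup\{0,u\}$ as a cell for all $b\in B$ and all alcoves $\alpha$ of
$G_b$ of rank $s$. If $\alpha$ is clean, this cell is a full circuit.
\end{lemma}

\begin{proof}
Define a convex function $g$ and affine functions $g_\alpha$ by
$$ g(x)=\sum_{I\in\I}\frac1{u(I)}\sum_{j=1}^{n}\max(x(I)-j,0),\qquad
g_\alpha(x)=\sum_{I\in\I}\frac1{u(I)}\sum_{j=1}^{k_I(\alpha)}(x(I)-j).$$
Then $g_\alpha\le g$ on the cube. By (\ref{alcove}), the points of $G_b$
where equality holds are those of $\conv\alpha$. The factors $1/u(I)$
ensure that $g_\alpha(u)-g_\alpha(0)$ is the rank of $\alpha$.

Choose $M$ larger than all the numbers $-g_\alpha(0)$. Put $w(0)=-M$,
$w(u)=s-M$, and $w(v)=g(v)$ at every other vertex. For an alcove $\alpha$
of $G_b$ of rank $s$, consider
$$ h(x)=g_\alpha(x)-\bigl(M+g_\alpha(0)\bigr)(1-x_b).$$
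On the vertices of $G_b$ we have $h\le w$, with equality exactly on
$\alpha$. Since $u_b=0$, equality also holds at $0$ and $u$. At every other
vertex with $x_b=0$ we have $h<g_\alpha\le g=w$. Thus $\alpha\cup\{0,u\}$
is a cell.

The vector $u$ is parallel to $G_b$, so the affine dependence of this cell
has the form $u-0=\sum_{v\in\alpha}a_vv$ with $\sum a_v=0$. A coefficient
$a_v$ vanishes exactly when $u$ is parallel to the facet $\alpha\setminus v$.
If $\alpha$ is clean, then $x(I)$ is constant on that facet for some
$I\in\I$. As $u(I)>0$, we get $a_v\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{many}]
Fix $b\in B$. Each face of $G_b$ on which one further coordinate is fixed
has $(n-2)!$ alcoves, and each of these is a facet of one alcove of $G_b$.
So at most $2(|B|-1)(n-2)!\le(n-1)!/2$ alcoves of $G_b$ fail to be clean.

Write $L(x)=\sum_{I\in\I}x(I)=\sum_jm_jx_j$, where
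$0\le m_j\le\mu:=(n+1)^2/4$. Let $x$ be a uniform random point of $G_b$.
The alcove containing $x$ is uniformly distributed, and its rank differs
from $L(x)$ by at most $n^2$. The mean of $L(x)$ is within $\mu/2$ of
$L_0=\frac12\sum_jm_j$, and its variance is at most $n\mu^2/12$. By
Chebyshev's inequality, at least three quarters of the alcoves of $G_b$ have
rank within $\mu\sqrt{n/3}+2n^2$ of $L_0$.

This range does not depend on $b$, and it contains
$(1+o(1))\,n^{5/2}/\sqrt{12}$ integers. Summing over $b$, at least
$|B|(n-1)!/4=(1-o(1))\,n!/16$ clean alcoves have their rank in it. Since
$\sqrt{12}/16>1/5$, some rank $s$ is shared by at least $n!/(5n^{5/2})$
clean alcoves. Now apply Lemma \ref{cells}.
\end{proof}

\section{Small faces, conflicts and neighbors}

In this section and the next, $n$ is sufficiently large and
$$ V=n!,\qquad k=\lfloor n/3\rfloor .$$
A face is \emph{small} if it has at most $k$ vertices. The set of small
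faces of a triangulation is its \emph{skeleton}. Since $n!\ge(n/e)^n$, we
have
\begin{equation}\label{grid}
(k+1)^n\le e^3(e/3)^n\,V\le 0.91^n\,V .
\end{equation}

\begin{lemma}\label{skeleton}
A triangulation has at most $(k+1)^n$ small faces. There are at most
$2^{n^2(k+1)^n}$ different skeleta.
\end{lemma}

\begin{proof}
Give the vertices of a small face positive integer weights with sum $k$.
The weighted average is a point of the grid
$\{0,\frac1k,\dots,1\}^n$ in the relative interior of the face. Distinct
faces have disjoint relative interiors, which proves the first claim. To
specify a skeleton, record for each grid point the small face, if any,
whose relative interior contains it. There are at most
$2^{nk}+1\le2^{n^2}$ possibilities per point.
\end{proof}

Fix a skeleton $K$. A \emph{candidate} is a simplex all of whose small faces
belong to $K$. The set $\C$ of candidates contains every triangulation with
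skeleton $K$. Each candidate is a union of four small faces, so
\begin{equation}\label{cand}
|\C|\le(k+1)^{4n}\le n^{4n}.
\end{equation}

Two simplices $\sigma$ and $\rho$ \emph{conflict} if
$\conv\sigma\cap\conv\rho\ne\conv(\sigma\cap\rho)$. Simplices of the same
triangulation never conflict. A wrong candidate, on the other hand, is
exposed many times.

\begin{lemma}\label{conflict}
Let $T$ be a triangulation with skeleton $K$. Every
$\sigma\in\C\setminus T$ conflicts with at least $k+1$ simplices of $T$.
\end{lemma}

\begin{proof}
Let $\eta$ be a minimal face of $\sigma$ that is not a face of $T$. It is
not small, so its dimension $q$ is at least $k$. Choose $\rho_0\in T$ such
that the polytope $Q=\conv\eta\cap\conv\rho_0$ has dimension $q$.

Every proper face $\varphi$ of $\eta$ is a face of $T$, so
$Q\cap\conv\varphi=\conv(\varphi\cap\rho_0)$. Hence each vertex of $Q$ on
the relative boundary of $\conv\eta$ belongs to $\eta\cap\rho_0$. There are
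at most $q$ such vertices, because $\eta\not\subseteq\rho_0$. So $Q$ has a
vertex $p$ in the relative interior of $\conv\eta$. Let $\tau$ be the face
of $\rho_0$ with $p$ in its relative interior. Then
$$\aff\tau\cap\aff\eta=\{p\},$$
since otherwise $p$ would be the midpoint of a segment in $Q$.

Let $\rho_1,\dots,\rho_r$ be the simplices of $T$ that contain $\tau$. Each
conflicts with $\sigma$. Otherwise $p\in\conv(\sigma\cap\rho_i)$, and the
uniqueness of barycentric coordinates in $\sigma$ gives
$\eta\subseteq\rho_i$. It remains to show that $r\ge q+1$.

Let $f_i$ be the sum of the barycentric coordinate functions of $\rho_i$
that belong to the vertices of $\rho_i\setminus\tau$. It vanishes at $p$ and
is positive on $\conv\rho_i\setminus\conv\tau$. Every point of $\aff\eta$
close to $p$ lies in the cube, and hence in some $\conv\rho_i$. If it is
not $p$, then it is not in $\conv\tau$. So for every nonzero $z$ in the
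$q$-dimensional space $\aff\eta-p$, one of the linear forms
$z\mapsto f_i(p+z)$ is positive. This is impossible for $r\le q$: such
forms either have a common nonzero root, or form a basis and can all take
the value $-1$.
\end{proof}

Call $\sigma\in T$ \emph{rich} if, for at least $n^2/7$ pairs
$\{v,v'\}\subset\sigma$, there is a simplex $\rho\in T$ with
$\rho\cap\sigma=\sigma\setminus\{v,v'\}$.

\begin{lemma}\label{rich}
In every triangulation $T$, all but at most $V/n^2$ simplices are rich.
\end{lemma}

\begin{proof}
Let $v\in\sigma\in T$. Either the facet $\sigma\setminus v$ lies in the
boundary of the cube, or it lies in a second simplex
$(\sigma\setminus v)\cup\{a(v)\}$ of $T$. We first discard two kinds of
simplices.

The first kind has at least $j=\lceil n/100\rceil$ facets in the boundary.
These lie in distinct facets of the cube, no two of them opposite. If a
facet of $\sigma$ lies in $x_i=0$, then exactly one vertex of $\sigma$ has
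$x_i=1$, so $x_i$ is a barycentric coordinate of $\sigma$. After reflecting
some coordinates, $\sigma$ therefore lies in a region
$x_{i_1}+\cdots+x_{i_j}\le1$ of the cube. There are at most $3^n$ such
regions, each of volume $1/j!$. So there are at most $3^nV/j!\le2^{-n}V$
simplices of the first kind.

The second kind has a set $X$ of at least $n+1-k$ vertices on which $a(v)$
is defined and takes a single value $a$. Put $\tau=\sigma\setminus X$ and
$Y=\sigma\cup\{a\}$. The simplices $Y\setminus x$ with $x\in X\cup\{a\}$
all belong to $T$. Every facet of one of them that contains $\tau$ is
shared with another one of them. In a triangulation of a convex polytope,
the simplices containing $\tau$ are connected through facets containing
$\tau$. Hence we have listed all the simplices that contain $\tau$. In
particular $\tau\ne\emptyset$, as $T$ uses more than $n+2$ vertices. So
$\sigma$ contains a small face that lies in at most $n+1$ simplices. By
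Lemma \ref{skeleton} and (\ref{grid}), there are at most
$(n+1)\,0.91^nV$ simplices of the second kind.

Together the two kinds number at most $V/n^2$. Let $\sigma$ be of neither
kind, and exclude the following pairs $\{v,v'\}\subset\sigma$.
\begin{itemize}
\item Pairs for which $a(v)$ or $a(v')$ is undefined. There are at most
$(n+1)n/100$ of these.
\item Further pairs for which $\sigma\setminus\{v,v'\}$ lies in a facet of
the cube. Then $v$ and $v'$ are exactly the vertices of $\sigma$ outside
that facet, so there are at most $2n$ such pairs.
\item Pairs with $a(v)=a(v')$. Each value of $a$ is taken at most $n-k$
times, so there are at most $(n+1)(n-k-1)/2$ of these.
\end{itemize}
The number of pairs that remain is at least
$$\frac{(n+1)(k+1)}2-\frac{(n+1)n}{100}-2n\ \ge\ \frac{n^2}7 .$$
For each of them, $\sigma\setminus\{v,v'\}$ is an interior face of
codimension two. Its link is a cycle containing the path
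$a(v),v',v,a(v')$, whose four vertices are distinct. So the cycle has an
edge disjoint from $\{v,v'\}$, and this edge gives the required simplex
$\rho$.
\end{proof}

\section{Encoding a triangulation}

A face of codimension two may lie in exponentially many candidates. The
next lemma shows that lists of polynomial length suffice most of the time.
It adapts the orientation method for one-inclusion graphs in learning
theory \cite{HLW}, in its list version \cite{CP}. The entropy step is the
usual proof of Han's inequality.

\begin{lemma}\label{lists}
Let $\C$ be a family of at most $n^{4n}$ sets of size $n+1$. One can assign
to every set $\tau$ of size $n-1$ a list $\Lambda(\tau)$ of at most
$n^{81}$ members of $\C$, so that each $\sigma\in\C$ belongs to
$\Lambda(\tau)$ for all but at most $n^2/14$ of its $(n-1)$-subsets $\tau$.
\end{lemma}

\begin{proof}
Let $\mathcal D\subseteq\C$ be nonempty. Call an $(n-1)$-set \emph{heavy}
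for $\mathcal D$ if it lies in more than $n^{81}$ members of $\mathcal D$.
We claim that some member of $\mathcal D$ has at most $n^2/14$ heavy
subsets.

Suppose not. Choose a member of $\mathcal D$ uniformly at random, and list
its elements in a uniformly random order $X_1,\dots,X_{n+1}$. This sequence
is exchangeable, so the conditional entropies
$h_i=H(X_i\mid X_1,\dots,X_{i-1})$ are non-increasing. Their sum is
$\log(|\mathcal D|\,(n+1)!)\le5n\log n$, and therefore
$h_n+h_{n+1}\le10\log n$. On the other hand, $\{X_1,\dots,X_{n-1}\}$ is
heavy with probability at least $(n^2/14)/\binom{n+1}2\ge1/8$. Given
$X_1,\dots,X_{n-1}$, the chosen member is uniform among those containing
these elements. Hence $h_n+h_{n+1}\ge\frac{81}8\log n$, a contradiction.

By the claim we can order $\C$ as $\sigma_1,\sigma_2,\dots$ so that
$\sigma_i$ has at most $n^2/14$ subsets that are heavy for
$\{\sigma_i,\sigma_{i+1},\dots\}$. Let $\Lambda(\tau)$ consist of the last
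$n^{81}$ members containing $\tau$, or all of them if there are fewer. If
$\tau\subset\sigma_i$ is not heavy for $\{\sigma_i,\sigma_{i+1},\dots\}$,
then $\sigma_i\in\Lambda(\tau)$.
\end{proof}

We now confine a triangulation to a small family by revealing a few of its
members, as in the container method of Kleitman and Winston \cite{KW}.

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
For each skeleton $K$, use (\ref{cand}) and Lemma \ref{lists} to fix lists
for its set $\C$ of candidates. For $\rho\in\C$, let $N(\rho)$ be the union
of the lists $\Lambda(\tau)$ over the $(n-1)$-subsets $\tau$ of $\rho$. Then
$|N(\rho)|\le n^{83}$, and $N(\rho)$ depends only on $K$ and $\rho$. Let
$T$ be a triangulation with skeleton $K$.

\smallskip
\noindent{\bf The first sample.}
If $\sigma\in T$ is rich, then $\sigma\in N(\rho)$ for at least
$n^2/7-n^2/14=n^2/14$ simplices $\rho\in T$. These simplices are distinct
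because their intersections with $\sigma$ are distinct. Sample the members
of $T$ independently with probability $28(\log n)/n^2$. A rich simplex is
missed by all the sets $N(\rho)$, with $\rho$ in the sample, with
probability at most $n^{-2}$.

Let $R$ be the sample together with all members of $T$ that are missed. By
Lemma \ref{rich}, the expected size of $R$ is at most $(28\log n+2)V/n^2$.
Fix an outcome with
$$|R|\le30\,V(\log n)/n^2 .$$
The family $U=R\cup\bigcup_{\rho\in R}N(\rho)$ is determined by $K$ and
$R$. It satisfies
$$T\subseteq U\subseteq\C\qquad\text{and}\qquad|U|\le n^{83}V .$$

\smallskip
\noindent{\bf The second sample.}
Form $S$ by sampling the members of $T$ independently with probability
$255(\log n)/n$. Let $E$ be the set of members of $U\setminus T$ that
conflict with no member of $S$. Since $k+1>n/3$, Lemma \ref{conflict} shows
that each member of $U\setminus T$ belongs to $E$ with probability at most
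$n^{-85}$. So we can fix an outcome with
$$|S|+|E|\le m:=\lceil 256\,V(\log n)/n\rceil .$$
The data $(K,R,S,E)$ determine the triangulation, because
$$T=\{\sigma\in U\setminus E:\ \sigma\text{ conflicts with no member of }S\}.$$

\smallskip
\noindent{\bf The count.}
By Lemma \ref{skeleton} and (\ref{grid}), the logarithm of the number of
choices for $K$ is at most $n^2\,0.91^nV$. Given $K$, the logarithm of the
number of choices for $R$ is at most
$$\frac{30\,V\log n}{n^2}\cdot\log\bigl(n^{4n}+1\bigr)
=O\Bigl(\frac{V(\log n)^2}n\Bigr).$$
Given $K$ and $R$, each of $S$ and $E$ is a subset of $U$ of size at most
$m$. There are at most $(e\,n^{83}V/m)^m\le n^{84m}$ such subsets.
Altogether $\log t_n=O(V(\log n)^2/n)$.
\end{proof}

\begin{corollary}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item Every $n$-dimensional $0/1$-polytope has at most
$2^{C\,n!(\log n)^2/n}$ triangulations without new vertices.
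\item The proportion of triangulations of the $n$-cube that are regular is
at most $2^{-n!/(6n^{5/2})}$.
\item Almost all triangulations of the $n$-cube have at least
$n!/(6n^{9/2})$ simplices.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A coordinate projection maps the polytope isomorphically onto a
full-dimensional subpolytope of the $n$-cube. Placing the remaining vertices
one at a time extends each of its triangulations to the cube, and the
extension determines the original.

(2) A regular triangulation is determined by the signs of the affine
dependences of all circuits, evaluated on a generic weight vector inducing
it. There are at most $2^{n(n+2)}$ circuits, and $H$ hyperplanes cut
$\RR^{2^n}$ into at most $(H+1)^{2^n}$ regions. So at most
$2^{(n+1)^22^n}$ triangulations are regular.

(3) At most $2^{n(n+1)r}$ triangulations have $r$ or fewer simplices.
Compare this with the lower bound in Theorem \ref{main}.
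\end{proof}

\begin{problem}[\bf The exact power of $n$]\label{gap}
Is $\log t_n=n!/n^{\gamma+o(1)}$ for a constant $\gamma$? Theorem
\ref{main} confines $\gamma$ to the interval $[1,5/2]$. The value
$\gamma=1$ would follow from a subdivision in which full circuits of
normalized volume $O(n)$ fill a positive proportion of the cube.
\end{problem}

\section{Initial forms and complexity of the hyperdeterminant}

We use three facts from \cite[\S9.1 and \S10.1]{GKZ}; the first two hold up
to nonzero constants. The principal determinant $E_n$ of the cube is the
product of the discriminants of all its faces, the discriminant of the cube
itself being $D_n$. The initial form ${\rm in}_w(E_n)$ is a product of
positive powers of the principal determinants of the cells of the
subdivision induced by $w$. Finally, the principal determinant of a full
circuit $Z$ is divisible by the discriminant of $Z$, which is an
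irreducible binomial involving exactly the variables $c_v$ with $v\in Z$.

\begin{proof}[Proof of Theorem \ref{factors}]
Let $w$ induce the subdivision of Proposition \ref{many}, and let $Z$ be a
cell that is a full circuit. Its discriminant is irreducible and divides
${\rm in}_w(E_n)$. So it divides the initial form of the discriminant of
some face of the cube. That face contains $Z$, and is therefore the whole
cube. Different cells give binomials in different sets of variables.
\end{proof}

For instance, the circuit of Example \ref{four} contributes the factor
$$c_{1110}\,c_{1001}^2\,c_{0101}-c_{0000}\,c_{1101}^2\,c_{1011}$$
to an initial form of $D_4$.

For Theorem \ref{eth} we reduce from the problem \emph{$k\times k$
Permutation Clique}; the letter $k$ is now free again. The input is a graph
on $[k]\times[k]$, and the question is whether
$(1,\pi(1)),\dots,(k,\pi(k))$ is a clique for some permutation $\pi$.
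Lokshtanov, Marx and Saurabh \cite{LMS} proved that an algorithm for this
problem with running time $2^{o(k\log k)}$ yields one for 3-SAT with
running time $2^{o(\nu)}$. Their reductions apply equally to bounded-error
algorithms, after the usual error reduction.

\begin{proof}[Proof of Theorem \ref{eth}]
In each of the $2^n$ standard charts of $(\PP^1)^n$, a singular zero of $F$
is a real solution of $2n+2$ equations of degree at most $n$ in $2n$
unknowns. By \cite[Theorem 1.1]{Ren}, the solvability of $r$ equations of
degree $d\ge2$ in $l$ real unknowns can be decided with $(rd)^{O(l)}$ bit
operations, times a polynomial in the length of the coefficients. This
proves the first statement.

For the second, take a graph on $[k]\times[k]$. We use variables
$x_1,\dots,x_k$ and $z_1,\dots,z_k$, and view multilinear polynomials in
them as forms of degree $(1,\dots,1)$ on $X=(\PP^1)^{2k}$. For $i,a\in[k]$
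put
$$p_{ia}(x)=(-1)^{a-1}\prod_{j\ne i}(x_j-a).$$
If $x$ is a permutation of $(1,\dots,k)$, then $p_{ia}(x)$ is positive when
$x_i=a$, and zero otherwise. Let $W$ be the complex span of the following
forms:
\begin{itemize}
\item $\prod_{j}(x_j-a)$ times any squarefree monomial in $z$, for each
$a\in[k]$;
\item $x_j-z_j$ times any squarefree monomial in the other $2k-2$
variables, for each $j\in[k]$;
\item the sum of $p_{ia}(x)\,p_{jb}(z)$ over all non-adjacent pairs
$(i,a),(j,b)$ with $i<j$.
\end{itemize}
At a common zero in $X$, the forms of the first kind force each $a\in[k]$ to
occur among the $x_j$. So $x$ is a permutation, and in particular finite.
The forms of the second kind force $z=x$. The last form then vanishes exactly
when $x$ defines a clique. Thus $W$ has a common zero if and only if the
graph has a permutation clique.

Introduce $m=2k+3$ further variables $y_1,\dots,y_m$, so that there are
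$n=4k+3$ in all. Let $\mathcal L$ be the linear space of all forms
$$F=\sum_{i=1}^my_if_i(x,z)+\sum_{J\subseteq[m],\ |J|\ge2}y^Jg_J(x,z),$$
where $f_i\in W$ and the $g_J$ are arbitrary multilinear forms. We claim
that $D_n$ vanishes identically on $\mathcal L$ if and only if $W$ has a
common zero.

If $\xi\in X$ is a common zero, then $(\xi,0)$ is a singular zero of every
$F\in\mathcal L$. Suppose there is no common zero. Divide
$X\times(\PP^1)^m$ according to the set $J$ of indices $i$ with $y_i\ne0$,
where $y_i=\infty$ is allowed.
\begin{itemize}
\item If $|J|\ge2$, the homogenized monomial $y^J$ does not vanish. So
$\mathcal L$ has no base point on this open set. By Bertini's theorem, a
general $F$ has no singular zero there.
\item If $J=\{i\}$, write $y_i=s/t$ with $s\ne0$. A singular zero satisfies
$\partial F/\partial y_j=tf_j+sg_{\{i,j\}}=0$ for all $j\ne i$. At a given
point these are $2k+2$ independent linear conditions on $F$, and the points
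form a set of dimension $2k+1$.
\item If $J=\emptyset$, a singular zero satisfies $f_1=\cdots=f_m=0$. As
$W$ has no common zero, these are $2k+3$ independent linear conditions on
$F$ at each point of a set of dimension $2k$.
\end{itemize}
In the last two cases there are more conditions than dimensions, so a
general $F$ has no singular zero there either. This proves the claim.

The space $\mathcal L$ has an explicit spanning set of $2^{O(k)}$ integer
tensors, with entries of $O(k\log k)$ bits. Form a linear combination $c$
with independent uniform coefficients from $\{1,\dots,10(n+1)!\}$. This
takes time $2^{O(k)}$, and the entries of $c$ have $O(n\log n)$ bits. If
the graph has a permutation clique, then $D_n(c)=0$. If it has none, then
$D_n(c)\ne0$ with probability at least $9/10$, by the Schwartz--Zippel
lemma and the bound $\deg D_n\le(n+1)!$. A test for $D_n(c)=0$ in time
$2^{o(n\log n)}$ would therefore solve $k\times k$ Permutation Clique in
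time $2^{o(k\log k)}$.
\end{proof}

\end{document}
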